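\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\bM}{\mathbf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ov}{\overline}
\newcommand{\w}{\omega}
\newcommand{\eod}{\hfill\rule{2.5mm}{2.5mm}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}~}

\title{Cayley-Hamilton-Newton identities for quantum matrix algebras of
Birman-Murakami-Wenzl and orthosymplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cayley-Hamilton-Newton identities for the algebras $\M(R,F)$ are extended from
Hecke R-matrices to R-matrices of Birman-Murakami-Wenzl type, and from
(anti)symmetrizers to arbitrary elements of the Birman-Murakami-Wenzl algebra.
For $q$ not a root of unity, every closed R-matrix of this type is shown to have a
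bi-height $(m|2n)$, and its quantum matrix satisfies an explicit Cayley-Hamilton
identity of order $m+2n$. This settles the orthosymplectic case.
\end{abstract}

Isaev, Ogievetsky and Pyatov \cite{IOP} associated a quantum matrix algebra
$\M(R,F)$ with a compatible pair of R-matrices. For $R$ of Hecke type they expanded
the wedge and symmetric powers of the generating matrix $M$ in its quantum powers.
These Cayley-Hamilton-Newton (CHN) identities become the Cayley-Hamilton theorem when
an antisymmetrizer vanishes. That theorem was later proved for the Hecke R-matrices of
type $GL(m|n)$ \cite{GPS}. For $R$ of Birman-Murakami-Wenzl (BMW) type, Ogievetsky and
Pyatov obtained the Newton relations \cite{OP1}, expansions of the wedge powers, and
the Cayley-Hamilton theorem in the symplectic \cite{OP2} and orthogonal \cite{OP3}
cases. Both cases again rest on a vanishing antisymmetrizer. The orthosymplectic case
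is posed as a problem in \cite{OP3}; see \cite{OP4} for a recent account, and
\cite{BK,GI} for non-quantized orthosymplectic identities.

In this note we prove a CHN identity for each element of the BMW algebra. We then
establish the Cayley-Hamilton theorem for all closed R-matrices of BMW type, standard
or not, with no finite height assumption. The coefficients are explicit determinants,
and the leading one is not nilpotent.

The main tool is the homomorphism $M\mapsto RMR$ of the Reflection equation (RE)
algebra, which turns scalar relations into matrix ones. The formula for its action on
power sums goes back to Nazarov \cite{N} and Beliakova and Blanchet \cite{BB}, and has
skein versions in \cite{Mo,MPS}. Savage and Webster \cite{SW} used formulas of this kind
to relate power sums to a minimal polynomial whose existence is assumed. Here we apply
it to Schur functions which are forced to vanish because the matrix $R$ has finite
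size. They first appear in degree $(m+1)(n+1)$, a number familiar from the invariant
theory of $OSp(m|2n)$ \cite{Co}.

\head{1. Notation.}
Let $V$ be a nonzero finite-dimensional complex vector space. We use the conventions
of \cite{IOP} and write $R_{i\to k}=R_iR_{i+1}\cdots R_k$. The invertible R-matrices
$R$ and $F$ on $V\otimes V$ are assumed {\em compatible}:
\[
R_1F_2F_1=F_2F_1R_2,\qquad F_1F_2R_1=R_2F_1F_2 .
\]
Both are also assumed {\em closed}. For $F$ this means that $F^{ab}_{cd}$ is invertible
as a matrix with the indices $(a,c)$ and $(b,d)$, and that the matrix $D=D_F$
determined by $\Tr_{(2)}(D_2F_1)=I$ is invertible. Put $\Tr_FX=\Tr(D_FX)$ and
$R^{FF}=F^2RF^{-2}$. By \cite{IOP}, the product $D_1D_2$ commutes with $F_1$, and
\begin{equation}\label{tr}
\Tr_{F(2)}(F_1^{\pm1}X_1F_1^{\mp1})=I\,\Tr_FX,\qquad R_1^{FF}D_1D_2=D_1D_2R_1 .
\end{equation}

{\bf Conditions on the matrix $R$.} Throughout, $q\ne0$ is not a root of unity,
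$\w=q-q^{-1}$, $k_q=(q^k-q^{-k})/\w$ and $\mu\neq0$. Define $K$ by
$R-R^{-1}=\w(I-K)$. We require the BMW relations: for $|i-j|=1$,
\begin{gather*}
R_iK_i=K_iR_i=\mu K_i,\qquad K_iK_jK_i=K_i,\qquad K_iR_j^{\pm1}K_i=\mu^{\mp1}K_i,\\
K_iR_j^{\pm1}=K_iK_jR_i^{\mp1},\qquad R_j^{\pm1}K_i=R_i^{\mp1}K_jK_i .
\end{gather*}
Then $K^2=\eta K$ with $\eta=1+(\mu^{-1}-\mu)/\w$. The Hecke case is $K=0$, with
arbitrary $\mu$. If $K\neq0$, we say that $R$ is of {\em BMW type}.

For $K\ne0$ the rank of $K$ is one \cite{IOP2}. We include a proof because we allow
$\eta=0$, as is needed for $OSp(2n|2n)$. Write $K=\sum|a_i\rangle\langle b_i|$ with the
least number of terms, and regard $a_i,b_i$ as square matrices. Since $R$ is closed,
$K_2R_1K_2=\mu^{-1}K_2$ means that $a_jb_i^t=\mu^{-1}\delta_{ij}D_R$. So $a_i$ and $b_i$
are invertible, and there is only one term. In particular, $X_1K_1$ and $K_1X_1$ each
determine $X$. Using also $K_2K_1K_2=K_2$, we get
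\begin{equation}\label{K}
\begin{gathered}
K_1X_1K_1=\mu^{-1}K_1\Tr_RX,\qquad \Tr_{R(2)}K_1=\mu I,\qquad \Tr_RI=\mu\eta,\\
\Tr_{(2,3)}(K_1K_2)=I,\qquad (D_R)_1(D_R)_2K_1=\mu^2K_1 .
\end{gathered}
\end{equation}

Following \cite{OP2}, define the transposition $X^\top=\Tr_{R(2)}(R_1X_1K_1)$. It
vanishes in the Hecke case. Substituting $R=R^{-1}+\w-\w K$ for the right factor gives
\begin{equation}\label{RXR}
\Tr_{R(2)}(R_1X_1R_1)=I\,\Tr_RX+\w(X-X^\top).
\end{equation}
The same substitution for the left factor shows that $X^\top=\Tr_{R(2)}(K_1X_1R_1)$.
Hence
\begin{equation}\label{T}
\mu R_1X_1K_1=X^\top_1K_1,\qquad \mu K_1X_1R_1=K_1X_1^\top .
\end{equation}

{\bf Properties of the BMW algebra.} Let $W_k$ be the BMW algebra on $k$ strands. It
acts on $V^{\otimes k}$, and we denote its generators by $R_i,K_i$ as well. Its
Jucys-Murphy elements are $J_1=1$, $J_{i+1}=R_iJ_iR_i$. We use three known facts.

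\noindent(W1) \cite{X} The algebra $W_k$ is cellular over $\mathbb C[\mu^{\pm1}]$. Its
cell modules $\Delta(\lambda)$ are labelled by the Young diagrams with
$|\lambda|=k,k-2,\dots$, and we write $\chi^\lambda$ for their characters. For
$|\lambda|=k$ they are the simple Specht modules of the Hecke algebra. The $\chi^\lambda$
span the same space as the simple characters. If $\eta=0$ and $k>0$ is even, there are
fewer simple modules than cell modules.

\noindent(W2) \cite{E} The $J_i$ act triangularly on $\Delta(\lambda)$. The joint
eigenvalues are indexed by the paths from $\emptyset$ to $\lambda$ which add or remove a
box at each of $k$ steps. If step $i$ adds a box of content $c$, then $J_i=q^{2c}$. If
it removes one, then $J_i=\mu^2q^{-2c}$.

\noindent(W3) \cite{W,HR} Let $R$ be the standard R-matrix of $SO(2N+1)$, so that
$\mu=q^{-2N}$, and let $N\geq k$. For $Y\in W_k$ and $x$ in the diagonal torus,
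$\Tr(Yx^{\otimes k})=\sum_\lambda\chi^\lambda(Y)\,{\rm ch}_\lambda(x)$, where
${\rm ch}_\lambda$ are the irreducible characters of $SO(2N+1)$.

\head{2. Algebra $\M(R,F)$.}
Put $M_{\ov1}=M_1$, $M_{\ov{k+1}}=F_kM_{\ov k}F_k^{-1}$ and
$\Pi_k=M_{\ov1}\cdots M_{\ov k}$. The algebra $\M(R,F)$ is generated by the entries of
$M$, with the relation $R_1\Pi_2=\Pi_2R_1^{FF}$. By the Lemma of \cite{IOP} and
(\ref{tr}), the matrix $\bM_k=\Pi_kD_1\cdots D_k$ commutes with $W_k$. For $Y\in W_k$ set
\begin{align*}
\alpha(Y)&=\Tr_{F(1,\dots,k)}(Y\Pi_k)=\Tr(Y\bM_k),\\
\langle Y\rangle&=\Tr_{F(2,\dots,k)}(Y\Pi_k)=\Tr_{(2,\dots,k)}(Y\bM_k)\,D^{-1}.
\end{align*}
The quantum powers are $M^{\ov k}=\langle R_{1\to k-1}\rangle$, and the power sums are
$p_k=\Tr_FM^{\ov k}$ for $k\ge1$. The {\em contraction} $g$ is defined by
$K_1\bM_2=\bM_2K_1=gK_1$, with $g=0$ in the Hecke case. The symbol $Z^{\uparrow k}$
means $Z$ with all indices raised by $k$.

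\head{Lemma 1.}{\em {\bf a)} The entries of $\bM_k$ span the degree $k$ component of
$\M(R,F)$. All linear relations among them follow from $R_i\bM_k=\bM_kR_i$.

{\bf b)} For $Z\in W_j$ one has
\[
\bM_k\,\alpha(Z)=\Tr_{(k+1,\dots,k+j)}(Z^{\uparrow k}\bM_{k+j}),\qquad
K_{k+1}\bM_k\,g=K_{k+1}\bM_{k+2}.
\]}

\noindent{\bf Proof.} {\bf a)} This is Majid's transmutation argument \cite{Ma}. For
matrices $X$ on $V^{\otimes i}$ and $Y$ on $V^{\otimes j}$ over the free algebra, put
\[
X\bullet Y=X_{1\dots i}\,B\,Y_{1\dots j}B^{-1},\qquad B=F_{i\to i+j-1}\cdots F_{1\to j}.
\]
The braid $B$ is a grid of $ij$ copies of the closed matrix $F$. So the entries of
$X\bullet Y$ arise, by an invertible linear substitution, from the products of an entry
of $X$ and an entry of $Y$. The Lemma of \cite{IOP} gives $\Pi_{i+j}=\Pi_i\bullet\Pi_j$
and
\[
R_i\Pi_k-\Pi_kR_i^{FF}=\bigl(\Pi_{i-1}\bullet(R_1\Pi_2-\Pi_2R_1^{FF})\bigr)\bullet\Pi_{k-i-1}.
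\]
Thus, in degree $k$, the entries of $\Pi_k$ form a basis of the free algebra, and the
entries of the displayed matrices span the ideal of relations.

{\bf b)} The first formula is part b) of the Lemma of \cite{IOP}. For the second, note
that $(D_1D_2)^{-1}F_1^2$ commutes with $R_1$ by (\ref{tr}), hence with $K_1$. So
$K_1(D_1D_2)^{-1}=cK_1F_1^{-2}$ for a number $c$, and
$K_1M_{\ov1}M_{\ov2}=c\,gK_1F_1^{-2}$. Successive conjugation by $F_1F_2,F_2F_3,\dots$
raises the indices in this equality by $k$, which gives the claim. \eod

For $Y\in W_k$, $k\geq1$, part b) and (\ref{K}) imply
\begin{equation}\label{al}
\alpha(YZ^{\uparrow k})=\alpha(Y)\alpha(Z),\qquad \alpha(K_1)=\eta g,\qquad
\alpha(YK_kK_{k+1})=\alpha(Y)g .
\end{equation}

{\bf Reduction to the RE algebra.} Let $\C$ be the subalgebra generated by $g$ and the
$p_k$. By Lemma 1 there is a linear isomorphism $\theta:\M(R,R)\to\M(R,F)$ taking each
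$\bM_k$ to $\bM_k$. It commutes with right multiplication by $g$ and the $p_k$, so it
identifies the two algebras $\C$. On matrices, $X\mapsto\theta(XD_R)D_F^{-1}$ is an
isomorphism of right $\C$-modules which takes $\langle Y\rangle$ to $\langle Y\rangle$.
In the RE algebra $\M(R,R)$ one has $M^{\ov k}=M^k$ \cite{IOP}.

Therefore {\em each matrix identity in the RE algebra gives one in every $\M(R,F)$}. To
obtain it, write the coefficients on the right and replace $M^k$ by $M^{\ov k}$, $I$ by
$M^{\ov0}=D_RD_F^{-1}$, and transposed matrices by their images. From now on $F=R$
unless stated otherwise. We put $y_1=M_1$ and $y_{i+1}=R_iy_iR_i$.

\head{Lemma 2.}{\em {\bf a)} The subalgebra $\C$ is central.

{\bf b)} The rule $M\mapsto R_1M_1R_1$, with the second space as the matrix space,
defines a homomorphism $\delta:\M(R,R)\to{\rm End}(V)\otimes\M(R,R)$, and $\delta(g)=gI$.

{\bf c)} One has $MM^\top=M^\top M=gI$. The matrix $y_2$ commutes with $M_1^\top$, and
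$y_2K_1=M_1^\top K_1$, $K_1y_2=K_1M_1^\top$.}

\medskip\noindent{\bf Proof.} The defining relation reads $y_1y_2=y_2y_1$, and
$y_1y_2K_1=gK_1$ by (\ref{K}). The braid relation gives
\[
y_2y_3=R_1R_2\,y_1y_2\,R_2R_1,\qquad y_3y_2=R_1R_2\,y_2y_1\,R_2R_1 .
\]
Hence $y_2y_3=y_3y_2$, which says that $\delta$ is a homomorphism. Since
$R_2R_1K_2=K_1K_2$ and $R_1R_2K_1=K_2K_1$, we also get $y_2y_3K_2=gK_2$. This proves b).

As $y_1$ commutes with $y_2y_3K_2$, the element $g$ is central. Applying $\Tr_{R(2)}$ to
$R_1^{-1}y_1^kR_1\,y_1=y_1\,R_1y_1^kR_1^{-1}$ shows that $p_k$ is central. This proves a).

The last two formulas in c) are cases of (\ref{T}), and the first of them gives
$MM^\top=gI$. By (\ref{RXR}), $\delta(p_1)=\Tr_{R(2)}y_2=p_1I+\w(M-M^\top)$. This matrix
commutes with $M$ because $y_1y_2=y_2y_1$. It commutes with $y_2=\delta(M)$ because $p_1$
is central. So $M^\top$ has both properties. \eod

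We shall write $\hat f=\delta(f)$ for $f\in\C$.

\head{3. Characteristic subalgebra.}
Put $p(t)=\sum_{k\geq1}p_kt^k$. Define $E(t)=\sum_{k\ge0}e_kt^k$, with $e_0=1$, by
\begin{equation}\label{newton}
\Omega(t):=1+\w p(t)-\frac{\w\mu\,gt^2}{1-gt^2}
=\frac{1-q^2gt^2}{1-gt^2}\cdot\frac{E(-t/q)}{E(-qt)} .
\end{equation}
In components this reads
\[
\sum_{i=0}^{k-1}(-q)^ie_ip_{k-i}=(-1)^{k-1}k_qe_k
+(-1)^k\sum_{i\geq1}(\mu q^{k-2i}-q^{1-k+2i})\,e_{k-2i}g^i ,
\]
where $e_k=0$ for $k<0$. These are the Newton relations of \cite[Sect.~5]{OP1}. It is
proved there that $e_k=\alpha(A^{(k)})$ when $\eta\ne0$ and the antisymmetrizers
$A^{(k)}\in W_k$ exist.

For a diagram $\lambda$ with column lengths $\lambda'_1,\dots,\lambda'_{n+1}$ put
\begin{equation}\label{schur}
\begin{gathered}
r_c=(e_c,\ e_{c+1}+ge_{c-1},\ \dots,\ e_{c+n}+g^ne_{c-n}),\\
s_\lambda=\det(r_{\lambda'_1};\,r_{\lambda'_2-1};\,\dots;\,r_{\lambda'_{n+1}-n}),
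\qquad s_\emptyset=1 .
\end{gathered}
\end{equation}
For $g=1$ this is the classical determinant for orthogonal characters \cite{KT}. For
$g=0$ it is the Jacobi-Trudi determinant. So the $s_\lambda g^j$ form a basis of the free
polynomial ring $\Lambda=\mathbb C[g,e_1,e_2,\dots]=\mathbb C[g,p_1,p_2,\dots]$.

The next statement extends the Frobenius formula of \cite{HR} to arbitrary $R$.

\head{Proposition 1.}{\em For every $Y\in W_k$,
\begin{equation}\label{frob}
\alpha(Y)=\sum_\lambda\chi^\lambda(Y)\,s_\lambda\,g^{(k-|\lambda|)/2}.
\end{equation}}

\noindent{\bf Proof.} Denote the right hand side, taken in $\Lambda$, by $\Phi(Y)$. We
claim that $\Phi$ satisfies (\ref{al}) and that $\Phi(R_{1\to k-1})=p_k$. For words in
the generators these are identities between Laurent polynomials in $\mu$. So it suffices
to check them for $\mu=q^{-2N}$ with $N$ large.

Take $R$ as in (W3) and let $F$ be the permutation matrix. Then $M=x$ is a character of
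$\M(R,F)$ with $g=1$. It sends $e_j=\alpha(A^{(j)})$ to the $j$-th elementary symmetric
function of $x$ for $j\le N$. Hence it sends $s_\lambda$ to ${\rm ch}_\lambda(x)$, and
$\Phi(Y)=\alpha(Y)$ at $M=x$ by (W3). The functions $e_1(x),\dots,e_N(x)$ are
algebraically independent, and the powers of $g$ are restored by homogeneity. This proves
the claim.

Return to arbitrary $R$. Let $W'_k\subset W_k$ be the span of the elements built from the
cycles $R_{1\to j}$ and from $K_1$ by the operations in (\ref{al}). Formula (\ref{frob})
holds on $W'_k$. The space $\Phi(W'_k)$ contains all monomials of degree $k$ in
$g,p_1,p_2,\dots$, except possibly $g^{k/2}$ when $\eta=0$. In that exceptional case the
$\chi^\lambda$ are linearly dependent by (W1), so $\Phi$ is not onto. Thus
$\Phi(W'_k)=\Phi(W_k)$ in all cases.

It remains to show that $\Phi(Y)=0$ implies $\alpha(Y)=0$. By (W1), such a $Y$ has trace
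zero on every finite-dimensional $W_k$-module. If a numerical matrix $X$ commutes with
$W_k$, its generalized eigenspaces are submodules, so $\Tr(YX)=0$. Expanding $\bM_k$ in a
basis of the algebra, we obtain $\Tr(Y\bM_k)=0$. \eod

We now compute $\delta$ on $\C$, by the resolvent method of \cite{N,BB}.

\head{Proposition 2.}{\em The map $\delta$ sends $\C$ to the commutative algebra
$\C[M,M^\top]$, and
\begin{equation}\label{psi}
\hat E(t)=E(t)\,\psi(t),\qquad
\psi(t)=\frac{(1+qtM)(1+q^{-1}tM^\top)}{(1+q^{-1}tM)(1+qtM^\top)} .
\end{equation}}

\noindent{\bf Proof.} Let $a=tM$ and $b=tM^\top$, so that $ab=gt^2$. Put
\[
U=(1-a)^{-1},\qquad U'=(1-b)^{-1},\qquad G=(1-ty_2)^{-1},
\]
with $U,U'$ acting in the first space. By Lemma 2c, these three matrices commute and
$GK=U'K$. Also $\Tr_{R(2)}(G-1)=\hat p(t)$. From $Ry_1=y_2(R-\w+\w K)$ we get
\begin{equation}\label{res}
GR=RU+\w(G-1)U-\w(U'-1)KU .
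\end{equation}
Multiply (\ref{res}) by $K$ on the right. Using (\ref{K}), $R^{-1}=R-\w+\w K$ and
$\mu+\w\eta=\w+\mu^{-1}$, we find
\begin{equation}\label{Ga}
\mu R^{-1}UK=\Gamma K,\qquad
\Gamma=U'\bigl[1+\w p-\w\mu(U-1)\bigr]=\Omega U'-\frac{\w\mu\,aU}{1-gt^2}.
\end{equation}
All the relations used hold also with the order of factors reversed. Therefore
$\mu KUR^{-1}=K\Gamma$.

The trace of (\ref{res}) is $\Tr_{R(2)}(GR)=U[1+\w\hat p-\w\mu(U'-1)]$. Now multiply
(\ref{res}) by $R^{-1}$ on the right, use $(G-1)R^{-1}=GRa$, and take the trace:
\[
\hat p=p+\w aU^2\bigl[1+\w\hat p-\w\mu(U'-1)\bigr]
-\w bU'^2\bigl[1+\w p-\w\mu(U-1)\bigr].
\]
This holds in the Hecke case too, where $K=0$ and $b=0$. Rewrite the two brackets in terms
of $\hat\Omega$ and $\Omega$, as in (\ref{Ga}). The two terms proportional to
$abUU'/(1-gt^2)$ cancel, and we are left with
$\hat\Omega\,(1-\w^2aU^2)=\Omega\,(1-\w^2bU'^2)$. That is,
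\[
\hat\Omega=\Omega\,
\frac{(1-a)^2(1-q^2b)(1-q^{-2}b)}{(1-b)^2(1-q^2a)(1-q^{-2}a)}
=\Omega\,\frac{\psi(-t/q)}{\psi(-qt)} .
\]
Since (\ref{newton}) determines $E$ uniquely, (\ref{psi}) follows. \eod

\head{4. Cayley-Hamilton-Newton identities.}
For $Y\in W_k$ define
\[
\partial^\pm Y=\sum_{i=0}^{k-1}R_1^{\pm1}\cdots R_i^{\pm1}\;Y\;R_i^{\pm1}\cdots R_1^{\pm1}.
\]
Note that $\hat s_\lambda$ is the determinant (\ref{schur}) formed from the coefficients
of $E(t)\psi(t)$. It is an explicit polynomial in $M$ and $M^\top$ over $\C$.

\head{Cayley-Hamilton-Newton theorem.}{\em Let $R$ be of Hecke or BMW type. For every
$Y\in W_k$,
\begin{equation}\label{chn}
\langle\partial^+Y\rangle-\langle\partial^-Y\rangle^\top
=\frac1\w\sum_\lambda\chi^\lambda(Y)\,(\hat s_\lambda-s_\lambda I)\,g^{(k-|\lambda|)/2}.
\end{equation}
The identity holds in every algebra $\M(R,F)$, in the sense of Section 2.}

\medskip\noindent{\bf Proof.} Let $B_k=R_k\cdots R_1$, so that $B_kR_{i+1}=R_iB_k$ for
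$i<k$. We have $\delta(M_{\ov k})=B_kM_1R_1R_2^{-1}\cdots R_k^{-1}$, and therefore
\[
B_{k-1}\,\delta(M_{\ov k})=B_kM_1B_kR_2^{-1}\cdots R_k^{-1}=R_kM_{\ov k}B_k .
\]
By induction, $\delta(\Pi_k)=R_{1\to k}\Pi_kB_k$. Since
$Y^{\uparrow1}R_{1\to k}=R_{1\to k}Y$, we get
\[
\delta(\alpha(Y))=\Theta_k(Y\Pi_k),\qquad
\Theta_k(X):=\Tr_{R(2,\dots,k+1)}(R_{1\to k}XB_k).
\]

Let $\top_{\!j}$ be the transposition in the $j$-th space. For any matrix $X$ on
$V\otimes V$ we claim that
\begin{equation}\label{move}
\Tr_{R(2)}(R_1X^{\top_{\!2}}R_1)=\bigl(\Tr_{R(2)}(R_1^{-1}XR_1^{-1})\bigr)^\top .
\end{equation}
Indeed, by (\ref{tr}) and the BMW relations, the right hand side equals
\begin{align*}
\Tr_{R(2,3)}(R_1R_2R_1^{-1}XR_1^{-1}R_2^{-1}K_1)
&=\Tr_{R(2,3)}(R_2^{-1}R_1R_2XK_2K_1)\\
&=\Tr_{R(2,3)}(R_1R_2XK_2R_1),
\end{align*}
which is the left hand side.

Evaluate the last trace in $\Theta_k(X)$ by (\ref{RXR}), and then apply (\ref{move})
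$k-1$ times. This gives
\begin{align*}
\Theta_k(X)=\Theta_{k-1}(\Tr_{R(k)}X)
&+\w\Tr_{R(2,\dots,k)}(R_{1\to k-1}XB_{k-1})\\
&-\w\bigl(\Tr_{R(2,\dots,k)}(B_{k-1}^{-1}XR_{1\to k-1}^{-1})\bigr)^\top ,
\end{align*}
where $\Theta_0(X)=XI$. Iterate this for $X=Y\Pi_k$, recalling that $\Pi_k$ commutes with
$W_k$. The result is
\[
\delta(\alpha(Y))=\alpha(Y)I+\w\langle\partial^+Y\rangle-\w\langle\partial^-Y\rangle^\top .
\]
It remains to substitute (\ref{frob}). \eod

For instance, let $Y=A^{(k)}$ and $M^{\wedge k}=\langle A^{(k)}\rangle$. Then (\ref{chn})
reads
\[
k_q\bigl(q^{1-k}M^{\wedge k}-q^{k-1}(M^{\wedge k})^\top\bigr)=\w^{-1}(\hat e_k-e_kI).
\]
In the Hecke case the transposed term is absent and
$\psi=1+\w\sum_{j\geq1}(-q)^{1-j}t^jM^j$. We obtain
\[
(-1)^{k-1}k_qM^{\wedge k}=\sum_{i=0}^{k-1}(-q)^iM^{\ov{k-i}}e_i ,
\]
the first identity of \cite{IOP}. The symmetrizer gives the second one, because
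$\sum s_{(k)}t^k=1/E(-t)$ for $g=0$. Even Hecke R-matrices are closed \cite{G}, so for
$q^2\neq1$ the theorem of \cite{IOP} is a special case of (\ref{chn}).

\head{5. Cayley-Hamilton theorem.}
From now on $R$ is of BMW type. We say that a diagram $\kappa$ {\em occurs} if
$\Delta(\kappa)$ is a composition factor of the $W_{|\kappa|}$-module
$V^{\otimes|\kappa|}$. The rectangle with $a$ rows and $b$ columns is denoted by $(b^a)$.
For $m,n\geq0$, let $\mathcal D_{m,n}$ be the set of diagrams with exactly $n+1$ columns,
all of length at least $m+1$. Its smallest member is $((n+1)^{m+1})$. The $s_\kappa$ with
$\kappa\in\mathcal D_{m,n}$ are the maximal minors of the matrix with the rows $r_c$,
$c\geq m+1-n$.

\head{Proposition 3.}{\em {\bf a)} One has $\mu^2\in q^{2\mathbb Z}$. After replacing
$(R,q,\mu)$ by $(R,-q^{-1},\mu)$ or by $(-R,-q,-\mu)$ if necessary, we may therefore fix
$\mu=q^{1-d}$ with $d\in\mathbb Z$.

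{\bf b)} Among the pairs $m,n\geq0$ with $m-2n=d$ there is a smallest one for which
$((n+1)^{m+1})$ does not occur. For this pair, $s_\kappa=0$ for all
$\kappa\in\mathcal D_{m,n}$.}

\medskip The replacements in a) do not change the algebra. We call $(m|2n)$ the
{\em bi-height} of $R$.

\medskip\noindent{\bf Proof.} By the hook formula,
$\dim\Delta((b^a))\geq\bigl(ab/(3a+3b)\bigr)^{ab}$. This exceeds $(\dim V)^{ab}$ when $a$
and $b$ are both large, so large rectangles do not occur. If a diagram does not occur,
then, by restriction, neither does any diagram containing it.

Call $\kappa$ {\em isolated} if $\Delta(\kappa)$ is not a composition factor of another
cell module of $W_{|\kappa|}$. A primitive idempotent $Y_\kappa$ belonging to
$\Delta(\kappa)$ then has $\chi^\lambda(Y_\kappa)=\delta_{\lambda\kappa}$, so
$\alpha(Y_\kappa)=s_\kappa$. Its rank on $V^{\otimes|\kappa|}$ is the multiplicity of
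$\Delta(\kappa)$. Hence $s_\kappa=0$ if $\kappa$ is isolated and does not occur.

Suppose that $\Delta(\kappa)$ is a composition factor of $\Delta(\lambda)$ with
$\lambda\ne\kappa$. By (W2), the multiset of the numbers $q^{2c}$ over the boxes of
$\kappa$ is the union of the same multiset for $\lambda$ and of one or more pairs
$\{q^{2c},\mu^2q^{-2c}\}$.

{\bf a)} If $\mu^2\notin q^{2\mathbb Z}$, all diagrams are therefore isolated. Then
$s_\kappa=0$ on $\mathcal D_{n,n}$ for large $n$. Apply the character $M=\mu^{-1}I$, for
which $g=1$ and $p_k=\mu^{1-k}\eta$. The rows $r_c$, $c\geq1$, become numerical and have
rank at most $n$. So the image $E_0(t)$ of $E(t)$ is a rational function. Formula
(\ref{newton}) gives
\begin{equation}\label{E0}
\frac{E_0(-t/q)}{E_0(-qt)}=\frac{(1-t/q)(1-\mu t)}{(1-qt)(1-t/\mu)} .
\end{equation}
The left hand side has as many zeros as poles in each coset of $q^{2\mathbb Z}$. Hence
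$\mu^2\in q^{2\mathbb Z}$, a contradiction.

{\bf b)} It suffices to show that every $\kappa\in\mathcal D_{m,n}$ is isolated when
$m-2n=d$. Otherwise there is a diagram $\lambda\subsetneq\kappa$ such that the contents of
$\kappa/\lambda$ split into pairs with the sum $1-d=2n+1-m$. The skew diagram contains a
corner of $\kappa$, whose content is at most $n-m$. Its partner has content at least
$n+1$, and $\kappa$ has no such box. \eod

Let $(m|2n)$ be the bi-height. With the rows $r_c$ of (\ref{schur}), define
\begin{align*}
\sP(u)&=\sum_{i=0}^m(-1)^{n+i}u^{m-i}\det(r_{i-n};\,r_m;\,r_{m-1};\dots;\,r_{m-n+1}),\\
\sQ(u)&=u^n\det\bigl(r(u);\,r_m;\,r_{m-1};\dots;\,r_{m-n+1}\bigr),
\end{align*}
where $r(u)=\bigl(1,\,-(u+g/u),\,\dots,\,(-1)^n(u^n+g^n/u^n)\bigr)$. These polynomials
have degrees $m$ and $2n$. Both have the leading coefficient $s:=s_{(n^m)}$.

Adjoin a central invertible element $\nu$ with $\nu^2=g$, and put
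\[
\sP_\pm(u)=\tfrac12\bigl(\sP(u)\pm\nu^{-m}u^m\sP(g/u)\bigr).
\]
By their symmetry these polynomials factor as $\sP_\pm=\pi_\pm\sP^0_\pm$, where
\[
\pi_+=1,\quad\pi_-=u^2-g\quad(m\text{ even}),\qquad\quad \pi_\pm=u\pm\nu\quad(m\text{ odd}).
\]

\head{Cayley-Hamilton theorem.}{\em Let $R$ be any closed R-matrix of BMW type, and let
$(m|2n)$ be its bi-height. Then
\begin{equation}\label{ch1}
(M^2-g)\,\sP(q^{-1}M)\,\sQ(qM)=0 .
\end{equation}
After adjoining $\nu^{\pm1}$ one has, for both signs,
\begin{equation}\label{ch2}
\pi_\pm(M)\,\sP^0_\pm(q^{-1}M)\,\sQ(qM)=0 .
\end{equation}
Define $c_i\in\C[g^{-1}]$ by
\[
\sum_{i=0}^{m+2n}u^{m+2n-i}c_i=q^d\,\sQ(qu)\sum_\pm q^{-\deg\pi_\pm}\pi_\pm(u)\,\sP^0_\pm(u/q).
\]
Then $c_0=s^2$, and for all sufficiently large $j$ the identity
\begin{equation}\label{ch3}
\sum_{i=0}^{m+2n}M^{\ov{m+2n-i}}\,(c_i\,g^j)=0
\end{equation}
holds in every algebra $\M(R,F)$. Its leading coefficient is not nilpotent.}

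\medskip\noindent{\bf Proof.} Put $t=-1/u$. The coefficient of $t^c$ in
$u^{-n}\sQ(u)E(t)$ is $\det(r_c;r_m;\dots;r_{m-n+1})$. For $m-n<c\leq m$ it has two equal
rows. For $c>m$ it vanishes by Proposition 3. Hence
\begin{equation}\label{rat}
\sP(u)=u^d\,\sQ(u)\,E(-1/u).
\end{equation}

Write $\sQ(u)=u^nS(u+g/u)$, where $S$ is a polynomial. We claim that $S(v)$ is the
determinant $s_{(n^{m+1})}$ formed from the series $E(t)(1+vt+gt^2)$. Let
$w=t^{-1}+gt$. The expressions $1,\ t^{-1}+gt,\ t^{-2}+g^2t^2,\dots$ are monic polynomials
$T_0,T_1,T_2,\dots$ in $w$. The row $r_c$ consists of the coefficients of $t^c$ in
$E(t)T_j(w)$, and $r(u)$ consists of the values $T_j(-v)$ with $v=u+g/u$. Replacing $T_j$
by $(w+v)T_{j-1}$ for $j\geq1$ is a unitriangular column operation. It turns the first row
into $(1,0,\dots,0)$, and the claim follows.

Let $v_\pm=q^{\pm1}M+q^{\mp1}M^\top$. Formula (\ref{psi}) says that
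\[
\hat E(t)(1+v_-t+gt^2)=E(t)(1+v_+t+gt^2).
\]
By the claim, $\hat S(v_-)=S(v_+)$.

Now apply $\delta$ to (\ref{rat}). This amounts to using the CHN identities for the
vanishing idempotents $Y_\kappa$. Eliminating $E$, we get
\[
\sP(u)\,\hat\sQ(u)\,(u^2-v_+u+g)=\hat\sP(u)\,\sQ(u)\,(u^2-v_-u+g).
\]
Modulo $u^2-v_-u+g$ we have $\hat\sQ(u)\equiv u^nS(v_+)$ and
$u^2-v_+u+g\equiv-\w(M-M^\top)u$. Therefore
\begin{equation}\label{cong}
(M-M^\top)\,S(v_+)\,u^{n+1}\,\sP(u)\equiv0\pmod{u^2-v_-u+g}.
\end{equation}
Substituting the root $u=q^{-1}M$ and using $\sQ(qM)=(qM)^nS(v_+)$, we obtain (\ref{ch1}).

The identities (\ref{ch2}) are homogeneous, and $M/\nu$ has contraction $1$. So it is
enough to prove them in the quotient $g=1$, with $\nu=1$ and $M^\top=M^{-1}$. Put
\[
N^0_\pm=\sP^0_\pm(M/q)\,\sQ(qM),\qquad N_\pm=\pi_\pm(M/q)\,N_\pm^0 .
\]
The ring $\C[M^{\pm1}][u]/(u^2-v_-u+1)$ is free over $\C[M^{\pm1}]$ with the basis $1,u$,
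and it has the automorphism $u\mapsto u^{-1}$. So (\ref{cong}) holds for $\sP_+$ and
$\sP_-$ separately. In this ring $\sP^0_\pm(u)$ is a power of $u$ times a polynomial in
$v_-$. The factor $\pi_\pm(u)$ equals $1$, $u(2u-v_-)$ or $u\pm1$. Cancelling the powers
of $u$ and comparing coefficients in the basis $1,u$, we remove this factor:
\begin{equation}\label{N0}
(M^2-1)\,N^0_\pm=0 .
\end{equation}

To remove the remaining superfluous factors we use (\ref{Ga}). Let
$\varphi(u)=(u^2-1)\sP(u/q)\sQ(qu)$, so that $\varphi(M)=0$ by (\ref{ch1}). By
(\ref{newton}) and (\ref{rat}),
\[
\varphi(u)\,\Omega(1/u)=q^{-2d}(u^2-q^2)\,\sP(qu)\,\sQ(u/q),
\]
which is a polynomial in $u$. Multiply (\ref{Ga}) by $\varphi(1/t)$ and take the constant
term in $t$. The left hand side gives $\mu R^{-1}\varphi(M)_1K=0$. Hence
\[
\w\mu\,M^2\,\sP(M/q)\,\sQ(qM)=q^{-2d}(M^{-2}-q^2)\,\sP(qM^{-1})\,\sQ(q^{-1}M^{-1}).
\]
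Here $\sQ(1/u)=u^{-2n}\sQ(u)$, $\sP(1/u)=u^{-m}(\sP_+-\sP_-)(u)$ and $\mu=q^{1-d}$. By
(\ref{N0}), $M^2$ acts on $N_\pm$ as $1$. The equality thus reduces to
\[
(1+M^m)N_++(1-M^m)N_-=0 .
\]
For even $m$ it gives $N_+^0=0$, and the identity for the other sign is (\ref{N0}). For
odd $m$, multiplication by $1\pm M$ gives $(M\pm1)(M\pm q)N_\pm^0=0$. By (\ref{N0}), $M$
acts on $(M\pm1)N^0_\pm$ as $\pm1$. Since $1+q\neq0$, we conclude that
$(M\pm1)N^0_\pm=0$. This proves (\ref{ch2}).

The sum defining the $c_i$ is invariant under $\nu\mapsto-\nu$, so $c_i\in\C[g^{-1}]$. Its
leading coefficient is $q^d\cdot q^{2n}s\cdot q^{-m}s=s^2$. The element $g$ is central, so
multiplication by a high power of $g$ gives (\ref{ch3}) in $\M(R,R)$, and hence in every
$\M(R,F)$. The last assertion is contained in the next proposition. \eod

\head{Proposition 4.}{\em Let $l=\lfloor m/2\rfloor$. There is a homomorphism
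$\sigma:\C\to\mathbb C[x_1^{\pm1},\dots,x_l^{\pm1},y_1^{\pm1},\dots,y_n^{\pm1}]$ to the
ring of Laurent polynomials in commuting variables, with $\sigma(g)=1$ and
\begin{equation}\label{spec}
\sigma(E(t))=(1+t)^{m-2l}\,\frac{\prod_i(1+x_it)(1+t/x_i)}{\prod_j(1+y_jt)(1+t/y_j)} .
\end{equation}
One has $\sigma(s)\neq0$. The order of (\ref{ch3}) is minimal in the following sense: if
$\sum_{i<m+2n}M^{\ov i}f_i=0$ with $f_i\in\C$, then all $\sigma(f_i)$ vanish.}

\medskip\noindent{\bf Proof.} The points $(x,y)$ at which (\ref{spec}) defines a character
of $\C$ form a Zariski closed subset $Z$ of the torus. We show that $Z$ is dense.

First we find one point of $Z$. Iterating $\delta$ and then putting $M=\mu^{-1}I$ gives a
representation of the RE algebra on $V^{\otimes k}$. In it $g=1$, and $E(t)$ acts as
$E_0(t)\prod_{i\le k}\psi(t)|_{M=J_i/\mu}$. So every diagram which occurs gives a
character of $\C$, with one factor $\psi(t)|_{M=q^{2c+d-1}}$ for each box of content $c$.

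Encode a function $\prod_j(1+q^jt)^{a_j}$ by the Laurent polynomial $\sum a_j\xi^j$, and
put $k_\xi=(\xi^k-\xi^{-k})/(\xi-\xi^{-1})$. By (\ref{E0}), $E_0$ is encoded by
$1+(d-1)_\xi$. The function $\psi(t)|_{M=q^j}$ is encoded by
$(\xi-\xi^{-1})(\xi^j-\xi^{-j})$. For $m\geq1$ the rectangle $(n^{m-1})$ is empty, or else
it occurs by the minimality of the bi-height. Summing over its boxes gives
\[
1+(d-1)_\xi-(\xi^n-\xi^{-n})^2(m-1)_\xi=1+2(m-1)_\xi-(m+2n-1)_\xi .
\]
This is the point $x_i=q^{m-2i}$, $y_j=q^{m+2n-2j}$. For $m=0$ the empty diagram gives
$y_j=q^{2n+2-2j}$. In both cases the exponents of $y_1,\dots,y_n,x_1,\dots,x_l$ decrease
strictly, are nonnegative, and have the parity of $m$.

Next we move this point. Let $\epsilon$ be a character of $\C$ with $\epsilon(g)=1$, such
that $\epsilon(p(t))$ is rational and has a pole at $t=1/z$. Multiply a relation
$\sum M^if_i=0$ by $M^k$, $k\geq1$, and take the trace. The result is a linear recurrence
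for the numbers $\epsilon(p_k)$, and it forces
\begin{equation}\label{root}
\sum_i\epsilon(f_i)\,z^i=0 .
\end{equation}
Any relation between $M$ and $M^\top$ becomes a relation for $M$ alone after
multiplication by a power of $M$. So $\epsilon$ extends to $\C[M,M^\top]$ by $M\mapsto z$,
$M^\top\mapsto1/z$. Then $\epsilon\circ\delta$ is a new character of $\C$, in which $E(t)$
is multiplied by $\psi(t)|_{M=z}$.

The choice $z=qx_i$ replaces $x_i$ by $q^2x_i$, and the choice $z=1/(qy_j)$ replaces $y_j$
by $q^2y_j$. By (\ref{newton}), the required pole is present whenever the exponents remain
strictly decreasing after the move. When $x_l=1$, the factor $1-q^2t^2$ cancels only one
order of a double pole. So $Z$ contains all points whose exponents decrease strictly, have
the parity of $m$, and are at least the initial ones. These points are dense, because $q$
is not a root of unity. Thus $\sigma$ exists.

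The part of $\sigma(e_k)$ of top degree in $y$ is $(-1)^k$ times the complete symmetric
function $h_k(y_1,\dots,y_n)$. By the Jacobi-Trudi formula, the top part of $\sigma(s)$ is
$\pm(y_1\cdots y_n)^m\neq0$.

Finally, for generic $(x,y)$ the function $\sigma(p(t))$ has poles at $t=1/z$ for
$z=qx_i^{\pm1}$ and $z=q^{-1}y_j^{\pm1}$. For odd $m$ it also has a pole at $t=1$, since
(\ref{newton}) gives $(1-t^2)\sigma(p(t))\to2\mu$ there. These are $m+2n$ distinct poles,
and (\ref{root}) proves the minimality. \eod

We end with the identification of the bi-height in the known families.

\head{Orthogonal and symplectic R-matrices.}
An $O(m)$-type R-matrix has the bi-height $(m|0)$. Then $\sQ=1$ and
$\sP(u)=\sum(-1)^ie_iu^{m-i}$. The two signs in (\ref{ch2}) correspond to the two
components of the orthogonal group, as in \cite{OP3}. An $Sp(2n)$-type R-matrix has the
bi-height $(0|2n)$ after the replacement $q\mapsto-q^{-1}$. Then $\sP=1$, and (\ref{ch2})
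becomes $\sQ(qM)=0$, the identity of \cite{OP2}.

\head{Orthosymplectic R-matrices.}
The standard R-matrices $R(q)$ of $OSp(m|2n)$ \cite{I} are closed and of BMW type, with
$\mu=q^{1-m+2n}$. Their entries are Laurent polynomials in $q^{1/2}$, and $R(1)$ is the
superpermutation of $\mathbb C^{m|2n}$. {\em Any family with these properties has the
bi-height $(m|2n)$ for every $q$ which is not a root of unity.}

Indeed, let $m'-2n'=m-2n$ and $\kappa\in\mathcal D_{m',n'}$. Take the permutation matrix
for $F$ and put $M=I$. Since $\kappa$ is isolated, the multiplicity of $\Delta(\kappa)$ in
$V^{\otimes|\kappa|}$ is the value of $s_\kappa$ at $g=1$, $p_k=\Tr R_{1\to k-1}$. By the
Newton relations, this is a rational function of $q^{1/2}$ which is regular at $q=1$. It
is an integer away from the roots of unity, so it is constant.

At $q=1$ we have $p_k=m+(-1)^{k-1}2n$, and hence $E(t)=(1+t)^m(1-t)^{-2n}$. All these
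multiplicities vanish exactly when some nonzero polynomial $f$ with
$f(t)=t^{2n'}f(1/t)$ makes $fE$ a polynomial of degree at most $m'$. Such an $f$ exists
for $n'=n$ and does not exist for $n'<n$.

Thus the orthosymplectic quantum matrices satisfy (\ref{ch1})--(\ref{ch3}) for every
closed $F$ compatible with $R$. For $OSp(m|2)$, for example,
$\sQ(u)=e_m(u^2+g)+(e_{m+1}+ge_{m-1})u$, and $\sP(u)$ is the polynomial part of
$u^{m-2}\sQ(u)E(-1/u)$.

\end{document}
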